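\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathrm{G}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\wG}{\widehat{\mathrm{G}}}
\newcommand{\wT}{\widehat{\mathrm{T}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Characters at principal elements and theta series}
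\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B10; Secondary 17B22, 11F27}

\begin{abstract}
Nadimpalli, Pattanayak and Prasad computed the irreducible characters
of a complex reductive group at a principal element of order $m$. We
give a short proof of their theorem. Two of its assertions were proved
by long case analyses: that the denominator $d_m$ in the formula is $1$
or the dimension of a minuscule fundamental representation, and that
for most divisors $m$ of the Coxeter number $h$, only one conjugacy
class of order dividing $m$ has a centralizer of the least dimension.

We obtain both by working modulo $h+1$. The first comes from adding up
the coordinates of one point of an alcove. The second comes from the
leading term of one theta series, apart from a few cases which take
some lines each. We also correct the statement for certain proper
quotients of $\SL_n(\C)$.
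\end{abstract}

\maketitle
\tableofcontents

\part*{Part A: The character formula}

\section{Introduction}

Let $\G$ be a connected reductive group over $\C$. At a singular
element of $\G$, Weyl's formula gives the value of an irreducible
character only as a limit, and in general this limit is a sum of many
terms. At some elements of finite order it is a single product, which
can be compared with the dimension of a representation of another
group. The identity is one such element. At the opposite extreme is
the Coxeter class, where by Kostant \cite{Kos76} the values are
$0,\pm1$; Prasad \cite{Pr} explained this by means of the dual
group $\wG$.

The {\it principal elements} $C_m=\rho^\vee(e^{2\pi i/m})$ interpolate
between these two. Nadimpalli, Pattanayak and Prasad
\cite[Theorem 4.1]{NPP} showed that the value at $C_m$ of the character
of highest weight $\lambda$ is governed by the element
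$s_\lambda=(\lambda+\rho)(e^{2\pi i/m})$ of $\wG$. The value is nonzero
exactly when the centralizer of $s_\lambda$ is as small as that of
$s_0$, and if $s_\lambda$ is conjugate to $s_0$, it is a ratio of
dimensions $\pm d_\lambda/d_m$. These two assertions follow quickly
from Weyl's formula.

The work lies in the other two assertions. One is that $d_m$ is $1$ or
the dimension of a minuscule fundamental representation. For this,
\cite{NPP} relies on Polo \cite{Polo}, who finds a base for the roots
of height divisible by $m$, for each type and each $m$. The other is
that if $m$ divides the Coxeter number $h$, then with some exceptions,
a centralizer of the least dimension forces $s_\lambda$ to be conjugate
to $s_0$. This takes up Sections 11--17 of \cite{NPP}, which go through
the classical families and then through the divisors of $h$ for each
exceptional group. When $m$ divides no exponent of $\G$, the assertion
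also follows from an earlier theorem of Reeder \cite[Theorem 1]{Re},
who states the resulting character formula in \cite[\S 2.1]{Re}.
Reeder's proof too is a computation with Kac diagrams, type by type.

In this paper we replace these computations by two arguments, each
about a page long or less. For the first, recall that the labels of an
extended Dynkin diagram add up to $h$. A point with denominator $h+1$
inside an alcove therefore has coordinates $(2,1,\dots,1)/(h+1)$, and
the single $2$ turns out to be the minuscule weight. For the second,
note that a regular weight is conjugate to $\rho$ as soon as it has the
length of $\rho$. So we need only find a {\it short} regular weight
congruent to $\lambda+\rho$ modulo $m$. We form a theta series from
such weights, and the maximum principle shows that its first term
occurs at length $|\rho|$.

The price is the use of Poisson summation and of Dedekind's
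$\eta$-function. What remains of the case analysis is a look at the
coordinates of $\rho$ in the classical types, two sums of squares, and
the pairs $(E_6,m=2)$ and $(E_7,m=3)$. We use no result of \cite{NPP},
\cite{Polo} or \cite{Re}. Those papers also contain explicit tables and
further results, which are not part of the theorem and which we do not
recover.

Several of the ideas have earlier sources. The argument of
Section~\ref{product} is Serre's, see \cite[\S 3]{EKV}, and the limit
in Section~\ref{values} is the one taken in \cite{NPP}, written with
sines. Regular elements of order $h+1$ were studied by Kac \cite{Kac},
and an alcove argument related to that of Section~\ref{constant}, for
$m$ prime to $h$, is used by Sommers \cite{So}. Theta series like those
of Section~\ref{theta} occur in the characters of $W$-algebras, see
\cite{KW} and \cite{AE}, and this suggested the modulus $m(h+1)$.
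Comparing a theta series with a power of $\eta$ through the strange
formula is a known way to prove Macdonald's identities, see \cite{vA}.
We have not found the application to conjugacy classes in the
literature.

The paper is arranged as follows. Section~\ref{notation} lists the
standard facts that we assume. Sections~\ref{product} and~\ref{values}
state the main theorem, Theorem~\ref{main}, and prove the character
formula. Section~\ref{constant} treats $d_m$. Part B proves the
conjugacy assertion: Section~\ref{theta} contains the theta identity,
Section~\ref{unique} applies it, and Section~\ref{rest} deals with the
cases left over. For some groups strictly between $\SL_n(\C)$ and
$\mathrm{PGL}_n(\C)$ this assertion is true only modulo the center of
$\wG$, and we determine which.

\section{Notation and Preliminaries}\label{notation}

Fix a maximal torus $\T$ of $\G$, with character group $X$, roots
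$\Phi$, positive roots $\Phi^+$ and Weyl group $W$. The sign of $w$ is
$(-1)^w$. Let $\rho$ and $\rho^\vee$ be the half sums of the positive
roots and coroots. For $\lambda\in X$ dominant, $\Theta_\lambda$ is the
irreducible character of highest weight $\lambda$. The dual group $\wG$
has a maximal torus $\wT$ with cocharacter group $X$ and roots
$\Phi^\vee$. Fix an integer $m\geq1$, and put
\[
C_m=\exp(2\pi i\rho^\vee/m)\in\T,\quad
c(\G)=(2\rho^\vee)(-1)\in\T,\quad
s_\lambda=\exp(2\pi i(\lambda+\rho)/m)\in\wT .
\]
For $v,x\in V=X\otimes\R$, put
\[
\Phi(v)=\{\alpha\in\Phi:\la v,\alpha^\vee\ra\in\Z\},\qquad
N(x)=|\Phi(x/m)\cap\Phi^+|.
\]
The roots of the centralizer of $s_\lambda$ are the coroots of
$\Phi((\lambda+\rho)/m)$, so
\begin{equation}\label{dimZ}
\dim Z_{\wG}(s_\lambda)=\dim\T+2N(\lambda+\rho).
\end{equation}

For the rest of this section let $\G$ be simple of rank $\ell$ (a
finite center is allowed). Let $Q\subset X\subset P$ be the root and
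weight lattices, and $h=|\Phi|/\ell$ the Coxeter number. We use the
following facts.

\subsection*{Alcoves} (\cite[V \S3, VI \S2]{Bo}.) An {\it affine root}
is a function $\la\,\cdot\,,\alpha^\vee\ra+j$ on $V$ with $j\in\Z$. The
zero sets of the affine roots are the {\it walls}, and they cut $V$
into open simplices, the {\it alcoves}. The group $W_a=W\ltimes Q$
contains the reflections in the walls and acts simply transitively on
the alcoves. The stabilizer in $W_a$ of a point $v$ is transitive on
the alcoves having $v$ in their closure, and its linear parts form the
Weyl group of $\Phi(v)$. An alcove $A$ is defined by inequalities
$f_0,\dots,f_\ell>0$, where the $f_i$ are affine roots, and
\begin{equation}\label{labels}
\sum a_if_i=1,\qquad \sum a_i=h,
\end{equation}
the positive integers $a_i$ being the labels of the extended Dynkin
diagram of $\Phi^\vee$. For $v\in\overline A$, the linear parts of the
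$f_i$ vanishing at $v$ form a base of $\Phi(v)^\vee$.

\subsection*{Exponents} (\cite{Kos59}, \cite[V \S6]{Bo}.) The exponents
$e_1,\dots,e_\ell$ lie in $[1,h-1]$ and are permuted by $e\mapsto h-e$.
For $j\geq 1$, the number of coroots with $\la\rho,\alpha^\vee\ra=j$ is
the number of $e_i\geq j$. In particular,
\begin{equation}\label{height}
0<|\la\rho,\alpha^\vee\ra|<h\qquad(\alpha\in\Phi).
\end{equation}

\subsection*{The length of $\rho$} Give $V$ a $W$-invariant inner
product. A weight $\nu\in P$ is {\it regular} if no coroot vanishes on
it. It is then conjugate to $\rho$ plus a dominant weight, so
\begin{equation}\label{short}
|\nu|\geq|\rho|,\quad\text{with equality only if }\nu\in W\rho .
\end{equation}
For the Killing form one has $\sum_{\alpha\in\Phi}|\alpha|^2=\ell$, and
the strange formula of Freudenthal and de Vries \cite{FV} says that
$24|\rho|^2=\dim\G=\ell(h+1)$. So for any scaling,
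\begin{equation}\label{strange}
24|\rho|^2=(h+1)\sum_{\alpha\in\Phi}|\alpha|^2 .
\end{equation}

\section{The product formula}\label{product}

For $x\in V$, the denominator formula for $\Phi^\vee$ reads
\[
D_x(t):=\sum_{w\in W}(-1)^we^{2\pi it\la wx,\rho^\vee\ra}
=\prod_{\alpha\in\Phi^+}2i\sin\bigl(\pi t\la x,\alpha^\vee\ra\bigr).
\]
Clearly $D_{wx}=(-1)^wD_x$, and Weyl's character formula gives
\begin{equation}\label{weyl}
\Theta_\lambda(\exp(2\pi it\rho^\vee))=D_{\lambda+\rho}(t)/D_\rho(t).
\end{equation}

\begin{lemma}\label{serre}
We have $N(\lambda+\rho)\geq N(\rho)$, with equality if and only if
$\Theta_\lambda(C_m)\neq0$.
\end{lemma}

\begin{proof}
The left side of \eqref{weyl} is an entire function of $t$. The order
of the right side at $t=1/m$ is $N(\lambda+\rho)-N(\rho)$.
\end{proof}

\section{The value at a principal element}\label{values}

Write $\Phi_{\lambda,m}=\Phi((\lambda+\rho)/m)$, and let
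$\rho_{\lambda,m}$ be half the sum of
$\Phi^+_{\lambda,m}=\Phi_{\lambda,m}\cap\Phi^+$. This is the root
system of the group $\G_\lambda(m)$ dual to
$Z_{\wG}(s_\lambda)^\circ$. On its positive coroots, $(\lambda+\rho)/m$
takes positive integer values. Hence
$(\lambda+\rho)/m-\rho_{\lambda,m}$ restricts to a dominant integral
weight of the simply connected cover of
$\G_\lambda(m)^{\mathrm{der}}$. Let $d_\lambda$ be the dimension of the
irreducible representation with this highest weight. When $\lambda=0$
we write $\Phi_m$ and $\rho_m$, and we call the highest weight
$\omega_m$ and the dimension $d_m$.

The elements $s_\lambda$ and $s_0$ are conjugate in $\wG$ if and only
if they are conjugate under $W$, that is,
\begin{equation}\label{wmu}
w(\lambda+\rho)=\rho+m\mu\qquad\text{for some }w\in W,\ \mu\in X.
\end{equation}
In that case $w\Phi_{\lambda,m}=\Phi_m$. The Weyl group of $\Phi_m$
fixes $\rho$ modulo $mX$, so we can arrange that
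$w\Phi^+_{\lambda,m}=\Phi^+_m$.

\begin{theorem}[\cite{NPP}, completed by \cite{Polo}]\label{main}
Let $\G$ be a connected reductive group, $\lambda\in X$ a dominant
weight, and $m\geq1$.
\begin{enumerate}
\item We have $\dim Z_{\wG}(s_\lambda)\geq\dim Z_{\wG}(s_0)$, with
equality if and only if $\Theta_\lambda(C_m)\neq0$.

\item Suppose that $s_\lambda$ and $s_0$ are conjugate in $\wG$. For
$w,\mu$ as in \eqref{wmu} with $w\Phi^+_{\lambda,m}=\Phi^+_m$,
\[
\Theta_\lambda(C_m)=(-1)^w\mu(c(\G))\,d_\lambda/d_m .
\]

\item If $\Phi$ is irreducible, then $\omega_m$ is zero or a minuscule
fundamental weight of $\Phi_m$. It is zero, so that $d_m=1$, in types
$A_\ell$ and $B_\ell$, and for odd $m$ in types $C_\ell$ and $D_\ell$.
(For reducible $\Phi$ this applies to each component.)

\item Let $\G$ be simple and $m\mid h$. Assume that $m$ is even and
$h/m$ is odd in type $D_\ell$, that $m\neq4$ in type $E_6$, and that
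$m\neq9$ in type $E_7$. Then $\Theta_\lambda(C_m)\neq0$ if and only if
$s_\lambda$ and $s_0$ are conjugate in $\wG$, with one proviso. If $\G$
is the quotient of $\SL_h(\C)$ by its central subgroup of order $g$,
and $\gcd(g,m)\gcd(g,h/m)\neq g$, then conjugacy is to be taken in the
adjoint group of $\wG$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Lemma~\ref{serre} together with \eqref{dimZ}.

For (2), put $y=\rho+m\mu$, so that $D_{\lambda+\rho}=(-1)^wD_y$. At
$t=1/m+\epsilon$ we have
\[
\frac{\sin(\pi t\la y,\alpha^\vee\ra)}{\sin(\pi t\la\rho,\alpha^\vee\ra)}
=(-1)^{\la\mu,\alpha^\vee\ra}\,
\frac{\sin\pi(\la\rho/m,\alpha^\vee\ra+\epsilon\la y,\alpha^\vee\ra)}
{\sin\pi(\la\rho/m,\alpha^\vee\ra+\epsilon\la\rho,\alpha^\vee\ra)}.
\]
As $\epsilon\to0$, the last fraction tends to
$\la y,\alpha^\vee\ra/\la\rho,\alpha^\vee\ra$ if $\alpha\in\Phi_m$, and
to $1$ otherwise. The product of the signs over $\Phi^+$ is
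$(-1)^{\la\mu,2\rho^\vee\ra}=\mu(c(\G))$. So \eqref{weyl} gives
\[
\Theta_\lambda(C_m)=(-1)^w\mu(c(\G))\prod_{\alpha\in\Phi_m^+}
\frac{\la y/m,\alpha^\vee\ra}{\la\rho/m,\alpha^\vee\ra}.
\]
Since $w$ carries $\lambda+\rho$ to $y$ and $\Phi^+_{\lambda,m}$ to
$\Phi^+_m$, the product is $d_\lambda/d_m$ by Weyl's dimension formula.

Part (3) is proved in Section~\ref{constant}, and part (4) in Part B.
\end{proof}

\begin{remark}
The proviso in (4) does not affect simply connected or adjoint groups.
It is absent from the statement in \cite{NPP}, whose Part B concerns
classes in the adjoint group. Remark~\ref{sharp} shows that it is
necessary in every case to which it applies.
\end{remark}

\section{The constant \texorpdfstring{$d_m$}{d(m)}}\label{constant}

In this section $\Phi$ is irreducible. As $\omega_m$ depends only on
$\Phi$ and $m$, we may take $\G$ to be simple.

\begin{prop}\label{minuscule}
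If $m$ is prime to $h+1$, then $\omega_m$ is zero or a minuscule
fundamental weight of $\Phi_m$.
\end{prop}

\begin{proof}
Put $p=h+1$, choose integers $b,c$ with $bm-cp=1$, and let
\[
z=b\rho/p,\qquad v=c\rho/m,\qquad\text{so that}\quad z-v=\rho/(mp).
\]
As $c$ is prime to $m$, we have $\Phi(v)=\Phi_m$. As $b$ is prime to
$p$, \eqref{height} shows that $z$ lies on no wall. Let $A$ be the
alcove containing $z$, defined by $f_0,\dots,f_\ell$, and let
$\beta_i^\vee$ be the linear part of $f_i$. The numbers $t_i=pf_i(z)$
are positive integers, and \eqref{labels} gives
\[
\sum a_i(t_i-1)=p-h=1 .
\]
So there is an index $j$ with $t_j=2$ and $a_j=1$, and all other $t_i$
are $1$.

By \eqref{height} again, $f_i(v)>f_i(z)-1/m>-1/m$. Since $mf_i(v)$ is
an integer, $f_i(v)\geq0$. Thus $v\in\overline A$, and the
$\beta_i^\vee$ with $i\in J=\{i:f_i(v)=0\}$ form a base of
$\Phi_m^\vee$. For $i\in J$,
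\[
\la\rho/m,\beta_i^\vee\ra=p\,(f_i(z)-f_i(v))=t_i>0 .
\]
Hence this base consists of the simple coroots of $\Phi_m^+$, and
$\la\omega_m,\beta_i^\vee\ra=t_i-1$. So $\omega_m$ is zero if
$j\notin J$, and is the fundamental weight attached to $j$ if $j\in J$.

In the second case, let $\sum_{i\in J}c_i\beta_i^\vee$ be a positive
coroot of $\Phi_m$. Then $f=\sum_{i\in J}c_if_i$ is an affine root
vanishing at $v$. The wall $f=1$ does not meet $A$, so $f\leq1$ on
$\overline A$. At the vertex of $A$ where $f_j\neq0$ we get
$c_j=c_j/a_j\leq1$. Thus $\omega_m$ is minuscule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
In the exceptional types $h+1$ is one of the primes $7,13,19,31$. So
Proposition~\ref{minuscule} applies for $m<h$, while $\Phi_m$ is empty
for $m\geq h$.

In the classical types we read off $\omega_m$ from the usual
coordinates $\rho_i$ of $\rho$. In type $A_\ell$, the numbers
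$\rho_i/m$ in a given class of $\R/\Z$ form a progression with
difference $1$. They contribute to $\Phi_m$ a factor of type $A$ on
which $\omega_m$ vanishes. In types $B_\ell,C_\ell,D_\ell$, the vector
$\rho$ is $(\ell-\frac12,\dots,\frac12)$, $(\ell,\dots,1)$,
$(\ell-1,\dots,0)$ respectively. The same argument, applied to the
numbers $\pm\rho_i/m$, disposes of each pair of classes $\{c,-c\}$ with
$c\neq0,\frac12$. The classes $0$ and $\frac12$, when they occur,
contribute the following factors and coordinates of $\rho/m$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
 & \text{class }0 & \text{class }\frac12\\ \hline
B_\ell & \text{does not occur} & B_k:\ (k-\frac12,\dots,\frac12)\\
C_\ell & C_j:\ (j,\dots,1) & D_k:\ (k-\frac12,\dots,\frac12)\\
D_\ell & D_j:\ (j-1,\dots,0) & D_k:\ (k-\frac12,\dots,\frac12)
\end{array}
\]
Each vector is the half sum of the positive roots of its factor, except
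for the factors $D_k$ in the last column. These occur only for even
$m$. On them $\omega_m=(\frac12,\dots,\frac12)$, a half-spin weight if
$k\geq2$; if $k=1$ the factor has no roots.
\end{proof}

\part*{Part B: Elements with the smallest centralizer}

\section{A theta identity}\label{theta}

Throughout Part B, $\G$ is simple, $m$ divides $h$, and
\[
n=m(h+1).
\]
Identify $V$ with its dual by the inner product. Let $r\in\{1,2,3\}$ be
the ratio of the squared lengths of long and short roots, and scale so
that these squared lengths are $2\sqrt r$ and $2/\sqrt r$. Since
$|\alpha^\vee|^2=4/|\alpha|^2$, the system $\Phi^\vee$ is scaled in the
same way. So everything defined below for $\Phi$ has a counterpart for
$\Phi^\vee$, which we mark by ${}^\vee$.

For $\alpha\in\Phi$ and $\nu\in P$, put
$\sigma_\alpha\nu=\nu+h\la\nu,\alpha^\vee\ra\alpha$. This map is the
identity modulo $m$, and is the reflection in $\alpha$ modulo $h+1$.
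One computes
\[
\sigma_\alpha^2\nu=\nu+2h(h+1)\la\nu,\alpha^\vee\ra\alpha,\qquad
|\sigma_\alpha\nu|^2=|\nu|^2+h(h+1)\la\nu,\alpha^\vee\ra^2|\alpha|^2 .
\]
Now $n$ divides $h(h+1)$, and $\sqrt r\,|\alpha|^2$ is an even integer.
So $\sigma_\alpha$ is an involution of $P/nQ$, and
$\gamma(\nu)=e^{\pi i\sqrt r|\nu|^2/n}$ is a $\sigma_\alpha$-invariant
function on $P/nQ$. Let
\[
\cF=\{\phi:P/nQ\to\C\ :\ \phi\circ\sigma_\alpha=-\phi
\text{ for all }\alpha\in\Phi\},
\]
with the usual Hermitian product. This space has three properties.
\begin{itemize}
\item[(a)] Every $\phi\in\cF$ is supported on regular weights, since a
weight which is not regular is fixed by some $\sigma_\alpha$.
\item[(b)] Multiplication by $\gamma$ is a unitary operator on $\cF$.
\item[(c)] The pairing $e^{2\pi i\la\nu,\xi\ra/n}$ between $P/nQ$ and
$P^\vee/nQ^\vee$ is perfect, and the transpose of $\sigma_\alpha$ is
$\sigma_{\alpha^\vee}$. Hence the unitary Fourier transform
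$\phi\mapsto\hat\phi$ for this pairing maps $\cF$ onto $\cF^\vee$.
\end{itemize}

Let $H$ be a homogeneous harmonic polynomial of degree $N$ on $V$. For
$\phi\in\cF$ and $\im\tau>0$, put
\[
\theta_\phi(\tau)=\sum_{\nu\in P}\phi(\nu)H(\nu)e^{\pi i\tau|\nu|^2/n},
\qquad
E(\tau)=\prod_{\alpha\in\Phi}\eta\bigl(|\alpha|^2\tau/2\bigr)^{1/m}.
\]
Here $\eta(\tau)=e^{\pi i\tau/12}\prod_{j\geq1}(1-e^{2\pi ij\tau})$,
and the $m$-th root is taken factor by factor, so that $E$ is
holomorphic and has no zeros. We use the same $H$ for $\Phi^\vee$.

We need two classical formulas. For $t>0$, the Fourier transform of
$H(x)e^{-\pi|x|^2/t}$ is $i^{-N}t^{N+\ell/2}H(x)e^{-\pi t|x|^2}$, see
\cite[IV \S3]{SW}; and $|\eta(-1/\tau)|=|\tau|^{1/2}|\eta(\tau)|$, see
\cite[VII \S4]{Se}. Apply Poisson summation to the cosets
$\nu/\sqrt n+\sqrt n\,Q$, noting that the dual lattice of $\sqrt n\,Q$
is $P^\vee/\sqrt n$. This gives the first equality below for
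$\tau=it$, and hence for all $\tau$:
\begin{equation}\label{inversion}
\theta_\phi(-1/\tau)=c_1(\tau/i)^{N+\ell/2}\,\theta^\vee_{\hat\phi}(\tau),
\qquad
|E(-1/\tau)|=c_2|\tau|^{|\Phi|/(2m)}|E^\vee(\tau)| .
\end{equation}
The second holds because $|\alpha|^2/2$ and $|\alpha^\vee|^2/2$ are
reciprocal. The constants $c_1,c_2$ are nonzero and do not depend on
$\phi$ or $\tau$.

\begin{prop}\label{identity}
If $\ell+2N=|\Phi|/m$, then $\theta_\phi$ is a constant multiple of $E$
for every $\phi\in\cF$.
\end{prop}

\begin{proof}
Let $F=\sum_j|\theta_{\phi_j}/E|^2$, where $\{\phi_j\}$ is an
orthonormal basis of $\cF$. The sum does not depend on the basis. We
have $\theta_\phi(\tau+\sqrt r)=\theta_{\gamma\phi}(\tau)$ and
$|E(\tau+\sqrt r)|=|E(\tau)|$. So by (b), $F$ has period $\sqrt r$, and
so does $F^\vee$. By hypothesis the two exponents in \eqref{inversion}
agree, so by (c), $F(-1/\tau)=cF^\vee(\tau)$ for some $c>0$. Therefore
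\[
M(\tau)=F(\tau)+F(-1/\tau)=F(\tau)+cF^\vee(\tau)
\]
is invariant under $\tau\mapsto\tau+\sqrt r$ and $\tau\mapsto-1/\tau$.

By the strange formula \eqref{strange},
\begin{equation}\label{order}
E(\tau)\sim e^{\pi i\tau|\rho|^2/n}\qquad\text{as }\im\tau\to\infty .
\end{equation}
By (a) and \eqref{short}, only weights with $|\nu|\geq|\rho|$ occur in
$\theta_\phi$. So $F$ has a finite limit as $\im\tau\to\infty$,
uniformly in $\re\tau$, and so does $F^\vee$. Thus $M$ is a continuous
function of $q=e^{2\pi i\tau/\sqrt r}$ on the disc $|q|<1$. Being a sum
of squared moduli of holomorphic functions of $\tau$, it is subharmonic
for $q\neq0$, and hence on the whole disc.

If $|\re\tau|\leq\sqrt r/2$ and $\im\tau<1/4$, then $|\tau|^2<13/16$,
so $\tau\mapsto-1/\tau$ multiplies $\im\tau$ by more than $16/13$.
Finitely many translations and inversions therefore move any $\tau$
into $\im\tau\geq1/4$. So $M$ takes all its values on a compact subset
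of the disc, and by the maximum principle it is constant. The Laplacian
of $|f|^2$ is $4|f'|^2$ for holomorphic $f$, so each
$\theta_{\phi_j}/E$ is constant.
\end{proof}

\begin{example}
Let $\G=\SL_2(\C)$, $m=2$ and $H=1$. Then $P/nQ=\Z/12$,
$\sigma_\alpha$ is multiplication by $5$, and $E=\eta$. Let $\phi$ be
$1$ at $1$, $-1$ at $5$, and $0$ elsewhere. The proposition gives
$\theta_\phi=\eta$, which is Euler's pentagonal number theorem.
\end{example}

\section{Orders which divide no exponent}\label{unique}

\begin{theorem}\label{elliptic}
Suppose that $m$ divides $h$ and divides no exponent of $\G$. If
$\lambda\in X$ and $N(\lambda+\rho)=N(\rho)$, then
$\lambda+\rho\in W\rho+mX$.
\end{theorem}

\begin{proof}
Put $x=\lambda+\rho$, $v=x/m$ and $N=N(x)$. Counting coroots by height,
as in \cite[\S5.1]{EKV}, gives $N=N(\rho)=\sum\lfloor e_i/m\rfloor$.
Therefore
\[
\ell+2N=\sum_{i=1}^\ell\Bigl(1+\Bigl\lfloor\frac{e_i}m\Bigr\rfloor
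+\Bigl\lfloor\frac{h-e_i}m\Bigr\rfloor\Bigr)
=\frac{\ell h}m=\frac{|\Phi|}m .
\]
Let $H$ be the product of the $N$ positive coroots of $\Phi(v)$. It is
skew under the Weyl group of $\Phi(v)$ and divides every skew
polynomial. Its Laplacian is skew of lower degree, so $H$ is harmonic.

Let $\phi=\sum_{w\in W}(-1)^w\delta_w$, where $\delta_w$ is the
characteristic function of the coset
\[
(h+1)x-h\,w\rho+nQ .
\]
Modulo $nQ$, the map $\sigma_\alpha$ fixes $(h+1)x$ and acts on
$h\,w\rho$ as the reflection in $\alpha$. So $\phi\in\cF$, and
$\theta_\phi$ is a multiple of $E$ by Proposition~\ref{identity}.

We now find the leading term of $\theta_\phi$. With $z=h\rho/n$,
\[
\theta_\phi(\tau)=\sum_{u\in W_a}(-1)^uH(\nu_u)e^{\pi i\tau|\nu_u|^2/n},
\qquad \nu_u=n(v-uz),
\]
where $(-1)^u$ is the sign of the linear part of $u$. Since $h/m$ is
prime to $h+1$, \eqref{height} shows that $z$ lies on no wall. Suppose
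that $uz$ is as close to $v$ as possible. Then no wall strictly
separates $uz$ from $v$, for the reflection in it would bring $uz$
closer. So $v$ is in the closure of the alcove containing $uz$. It
follows that the $u$ minimizing $|\nu_u|$ form one coset $Su_0$, where
$S$ is the stabilizer of $v$ in $W_a$. On this coset $(-1)^uH(\nu_u)$
is constant because $H$ is skew, and it is nonzero because $uz$ lies on
no wall through $v$. So the terms of least length do not cancel.
Comparing with \eqref{order}, we find that $\nu=\nu_{u_0}$ has length
$|\rho|$.

Write $\nu=(h+1)x-h\,w\rho-n\beta$ with $w\in W$ and $\beta\in Q$. Then
$\nu\equiv w\rho$ modulo $(h+1)P$, so $\nu$ is regular by
\eqref{height}, and $\nu\in W\rho$ by \eqref{short}. Finally
$\nu-x=h(x-w\rho)-n\beta$ lies in $mX$, since $x-w\rho\in\lambda+Q$.
\end{proof}

\section{The remaining orders}\label{rest}

The exponents of $G_2,F_4,E_8$ are prime to $h$. Those of $B_\ell$ and
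$C_\ell$ are odd, and so are those of $D_\ell$, with the possible
exception of $h/2$. Those of $E_6$ are $1,4,5,7,8,11$, and those of
$E_7$ are $1,5,7,9,11,13,17$. So Theorem~\ref{elliptic} covers every
pair $(\G,m)$ allowed in Theorem~\ref{main}(4), except for $m=1$ and
the pairs in the next lemma. The counts in its proof are of the kind
made in \cite{NPP} and \cite[\S4]{EKV}.

\begin{lemma}\label{small}
Let $m\mid h$. In type $A_\ell$, in types $B_\ell,C_\ell$ with $m$ odd,
in type $E_6$ with $m=2$, and in type $E_7$ with $m=3$, the function
$N$ on $P/mP$ attains its minimum on a single $W$-orbit.
\end{lemma}

\begin{proof}
In type $A_\ell$, represent $x\in P$ by a vector in $\Z^h$, and let
$n_c$ be the number of its coordinates in the class $c\in\Z/m$. Then
$N(x)=\sum\binom{n_c}2$ is least exactly when all $n_c$ equal $h/m$,
and this determines the orbit.

In types $B_\ell,C_\ell$ with $m$ odd, $P/mP\cong(\Z/m)^\ell$, with $W$
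acting by signed permutations. The orbit of $x$ is determined by the
multiplicities $n_c$ of the classes $c\in\Z/m$ among the $2\ell$
entries $\pm x_i$. Write $n_c=h/m+\epsilon_c$, so that
$\sum\epsilon_c=0$. Then
\[
4N(x)=n_0^2+\sum_{c\neq0}n_c(n_c-1)
=\text{constant}+\epsilon_0(\epsilon_0+1)+\sum_{c\neq0}\epsilon_c^2 .
\]
Both $n_0$ and $h/m$ are even. So there is an orbit with all
$\epsilon_c=0$, and as $\epsilon_0\neq-1$, it is the only minimum.

In types $E_6$ and $E_7$, move $x/m$ into the closure of a fixed
alcove. Its Kac coordinates $k_i=mf_i(x/m)$ are nonnegative integers
with $\sum a_ik_i=m$, and the nodes with $k_i=0$ form the diagram of
$\Phi(x/m)$. If $k_i\neq0$ at a node with label $m$, this diagram is
$A_5+A_1$ in $E_6$, with $N=16$, and $A_5+A_2$ in $E_7$, with $N=18$.
Otherwise it is $E_6$ or $D_5$ in $E_6$, with $N\geq20$, and one of
$E_7,E_6,D_6,A_6,D_5+A_1$ in $E_7$, with $N\geq21$. The stabilizer of
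the alcove in $W\ltimes P$ rotates the extended diagram of $E_6$ and
reflects that of $E_7$, so it is transitive on the nodes with
label~$m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
If $s_\lambda$ and $s_0$ are conjugate, even modulo the center, then
$\Theta_\lambda(C_m)\neq0$ by (1). Conversely, let
$\Theta_\lambda(C_m)\neq0$, so that $N(\lambda+\rho)=N(\rho)$. Then
\eqref{wmu} is trivial if $m=1$, and is Theorem~\ref{elliptic} if $m$
divides no exponent. So we may assume that Lemma~\ref{small} applies.

Every class in $P/mP$ contains a regular dominant weight. Hence
Lemma~\ref{serre}, for the simply connected cover of $\G$, shows that
$N(\rho)$ is the minimum of $N$. By Lemma~\ref{small},
\[
w(\lambda+\rho)=\rho+m\mu\qquad\text{for some }w\in W,\ \mu\in P .
\]
This is conjugacy in the adjoint group of $\wG$. It remains to see when
$\mu$ can be taken in $X$. We know that $m\mu\in\lambda+Q\subset X$.
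Outside type $A$, the $m$ of Lemma~\ref{small} is prime to $|P/Q|$, so
$\mu\in X$.

In type $A$, let $[\nu]\in P/Q=\Z/h$ be the sum of the coordinates of
$\nu$, so that $X=\{\nu:g\mid[\nu]\}$. The relation $m[\mu]=[\lambda]$
determines $[\mu]$ modulo $h/m$. A cyclic permutation sends $\rho$ to
$\rho-(h,0,\dots,0)$, and composing $w$ with it lowers $[\mu]$ by
$h/m$. Thus $\mu$ can be taken in $X$ if and only if $\gcd(g,h/m)$
divides $[\mu]$. On the other hand, $m\mu\in X$ says that $g/\gcd(g,m)$
divides $[\mu]$. The two conditions coincide when
$\gcd(g,m)\gcd(g,h/m)=g$.
\end{proof}

\begin{remark}\label{sharp}
Suppose that $\gcd(g,m)\gcd(g,h/m)\neq g$. Since $g\mid h$, the number
$k=g/\gcd(g,m)$ is then a proper divisor of $\gcd(g,h/m)$. Take
$\mu=(k,0,\dots,0)$ and $\lambda=m\mu\in X$. Then
$\Theta_\lambda(C_m)\neq0$ by Lemma~\ref{serre}, but the criterion just
proved shows that $s_\lambda$ and $s_0$ are not conjugate in $\wG$. For
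instance, let $h=9$ and $g=m=3$, so that $\wG\cong\G$. The character of
$\mathrm{Sym}^3\C^9$ at $C_3$ is $3$. Yet the lifts of $s_0$ to
$\SL_9(\C)$ have order $3$, while those of $s_\lambda$ have order $9$.
\end{remark}

\end{document}
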